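\documentclass[fontsize=12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\Large The Pyragas interval of rapid oscillations:\\
A short proof by one-way eigenvalue crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $f$ with $f'(0)=1$ and $f'''(0)<0$, consider
$$\dot x(t)=\lambda f(x(t-1))+b^{-1}\bigl(x(t)+x(t-p/2)\bigr).$$
Without the last term, a branch of periodic orbits with period $p=4/(2k+1)$ and $k$ unstable directions bifurcates from zero. Fiedler and Schneider proved, for large $k$, that the last term stabilizes this branch for exactly one narrow interval of amplitudes $b$, and they expanded the endpoints.

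We give a short, self-contained proof of their theorem. We fix $b$ and increase $|\lambda|$ from zero. For $b<0$, eigenvalues then cross the imaginary axis in one direction only, and a single elementary estimate excludes all but two of the possible crossings. The same estimate shows that $b=-1/(k(2k+1))$ stabilizes the branch for every $k\geq1$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}\label{sec:1}

Pyragas \cite{Py92} proposed to stabilize a periodic orbit of an ODE $\dot{\mathbf x}=\mathbf F(\mathbf x)$ by adding a multiple of $\mathbf x(t)-\mathbf x(t-p)$, where $p$ is the period. Such a term vanishes on the orbit but changes its Floquet multipliers. If the orbit changes sign after half a period, then $\mathbf x(t)+\mathbf x(t-p/2)$ serves the same purpose \cite{NU98}. Near Hopf bifurcation, the success of these schemes can be read from the eigenvalues of the equilibrium and the direction of the branch; see \cite{FFGHS07,VW17}.

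Here the system to be controlled is itself a delay equation,
\begin{equation}\label{eq:free}
\dot x(t)=\lambda f(x(t-1)),\qquad f\in C^3\text{ odd},\quad f'(0)=1,\quad f'''(0)<0.
\end{equation}
For integer $k\geq1$ put
\begin{equation}
\omega_k=(k+\tfrac12)\pi,\qquad \lambda_k=(-1)^{k+1}\omega_k,\qquad p_k=2\pi/\omega_k,\qquad \varepsilon=1/\omega_k.
\end{equation}
By the classical construction of Kaplan and Yorke \cite{KY74}, a branch of solutions of \eqref{eq:free} with constant minimal period $p_k$ bifurcates from $x=0$ at $\lambda=\lambda_k$. These solutions satisfy
\begin{equation}\label{eq:KY}
x(t+p_k/2)=-x(t),\qquad x(t)=a\cos\omega_kt+o(a),
\end{equation}
where $a\searrow0$ is the amplitude of the first harmonic. We call them \emph{branch $k$}. They oscillate rapidly and have $k$ unstable Floquet multipliers for small $a$; see \cite{FO16}. By \eqref{eq:KY}, they also solve
\begin{equation}\label{eq:control}
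\dot x(t)=\lambda f(x(t-1))+b^{-1}\bigl(x(t)+x(t-p_k/2)\bigr)
\end{equation}
for every real $b\neq0$.

We call branch $k$ \emph{stable} at $b$ if its orbits are linearly asymptotically stable in \eqref{eq:control} for all small $a$. We call it \emph{unstable} if they have a Floquet multiplier outside the unit circle for all small $a$. A \emph{Pyragas region} is a maximal open interval of values $b\neq0$ at which the branch is stable.

Fiedler and Oliva \cite{FO16} first stabilized these branches, for large $k$, with a control that carries a further delay close to $1$. Fiedler and Schneider \cite[theorem 1.2]{FS17} removed that delay and obtained the following result.

\begin{thm}\label{thm:main}
For all sufficiently large $k$ there are numbers $\underline b_k<\overline b_k<0$ such that branch $k$ is stable for $\underline b_k<b<\overline b_k$, and unstable for every nonzero $b\notin[\underline b_k,\overline b_k]$. In particular, $\mathcal P_k=(\underline b_k,\overline b_k)$ is the only Pyragas region. Its endpoints satisfy
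\begin{equation}\label{eq:main}
\begin{aligned}
\underline b_k&=-\tfrac12\pi^2\varepsilon^2-\tfrac34\pi^3\varepsilon^3+\mathcal O(\varepsilon^4),\\
\overline b_k&=-\tfrac12\pi^2\varepsilon^2+\tfrac14\pi^3\varepsilon^3+\mathcal O(\varepsilon^4).
\end{aligned}
\end{equation}
\end{thm}

Our purpose is a short proof of this theorem. For small $k$, stabilization is supported in \cite{FS17} by numerical evidence only. Our argument gives an explicit control for these cases as a by-product.

\begin{prop}\label{prop:all}
For every $k\geq1$, branch $k$ is stable at $b=-1/(k(2k+1))$.
\end{prop}

The proof in \cite{FS17}, the only earlier one we know, fixes $\lambda=\lambda_k$ and varies $b$. Eigenvalues then enter and leave the right half plane at a doubly indexed family of Hopf points. These points are ordered by means of a two-scale lift and two separate asymptotic expansions. We fix $b<0$ instead, and move $\lambda$ from $0$ to $\lambda_k$. Along this path eigenvalues can enter the right half plane but never leave it. Hence we only have to decide whether any crossing occurs before $\lambda_k$, and no ordering is needed.

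We use no lemma from \cite{FS17}. We do take from that paper the labelling of frequencies by the nearest odd multiple of $\omega_k$, and the knowledge of which two Hopf points bound $\mathcal P_k$. Counting roots along an increasing gain goes back to Nyquist \cite{Ny32}. The monotone phase and the reflection inequality in section~\ref{sec:2} are familiar from Hermite--Biehler theory \cite{BC63,Le80}; we prove both directly. The main new step is the estimate of lemma~\ref{lem:gap}.

Section~\ref{sec:2} rules out $b>0$ and establishes one-way crossing for $b<0$. Section~\ref{sec:3} confines the relevant crossings to two frequency windows. Section~\ref{sec:4} solves the characteristic equation in these windows. Section~\ref{sec:5} returns to the periodic orbits and proves theorem~\ref{thm:main} and proposition~\ref{prop:all}.

\section{The rescaled characteristic equation}\label{sec:2}

The eigenvalues $\mu$ of \eqref{eq:control} at $x=0$ solve $\mu=\lambda e^{-\mu}+b^{-1}(1+e^{-\mu p_k/2})$. We substitute
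\begin{equation}\label{eq:scale}
n=2k+1,\qquad \mu=nw,\qquad \gamma=-\frac{2}{nb},\qquad \rho=\frac\pi2\cdot\frac{\lambda}{\lambda_k}.
\end{equation}
Since $p_k=4/n$, the equation becomes
\begin{equation}\label{eq:chi}
\chi(w):=w+\tfrac\gamma2(1+e^{-2w})+(-1)^k\rho\,e^{-nw}=0.
\end{equation}
Branch $k$ bifurcates at $\rho=\pi/2$, where $w=\pm i\pi/2$ are roots for every $\gamma$. In this section $k\geq1$ is arbitrary. We treat $b>0$ first.

\begin{lem}\label{lem:positive}
If $\gamma<0$ and $\rho=\pi/2$, then $\chi$ has a root with $\re w>0$.
\end{lem}

\begin{proof}
Suppose not. Put $G(w)=e^{nw/2}\chi(w)$ and $Q(w)=G(-w)/G(w)$. Since $G$ is real on $\mathbb R$, we have $|Q|=1$ on the imaginary axis. So $Q$ has no poles there, nor anywhere in $\re w\geq0$. In that half plane
$$|e^{-nw}\chi(-w)|\leq|w|+|\gamma|+\rho,\qquad |\chi(w)|\geq|w|-|\gamma|-\rho.$$
Hence $Q$ is bounded there, and $|Q|\leq1$ by the Phragm\'en--Lindel\"of principle.

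For real $x>0$ we have $G(x)>0$, because $G(x)$ does not vanish and is positive for large $x$. Thus $G(x)\geq|G(-x)|$, and $x\searrow0$ gives $G(0)\geq0$ and $G'(0)\geq0$. However,
$$G(0)=\gamma+(-1)^k\tfrac\pi2,\qquad G'(0)=1+(\tfrac n2-1)\gamma-(-1)^k\tfrac{n\pi}4.$$
The first number is negative for odd $k$, and the second for even $k$. This contradiction proves the lemma.
\end{proof}

Now fix $\gamma>0$. A \emph{crossing} is a pair $(\rho,\theta)$ with $\rho>0$, $\theta\geq0$, and $\chi(i\theta)=0$. We call the crossing $(\pi/2,\pi/2)$ \emph{trivial}.

\begin{lem}\label{lem:oneway}
Let $\gamma>0$.

(i) At every crossing, the root $w=i\theta$ is simple and $\re\,(dw/d\rho)>0$.

(ii) At $\rho=\pi/2$ there is a root with $\re w>0$ if and only if there is a crossing with $\rho<\pi/2$.
\end{lem}

\begin{proof}
Equation \eqref{eq:chi} is equivalent to
$$e^{2kw}P(w)=(-1)^{k+1}\rho,\qquad P(w):=we^w+\gamma\cosh w.$$
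Direct multiplication gives $\re\bigl(P'(i\theta)\overline{P(i\theta)}\bigr)=\theta^2+\gamma\cos^2\theta$. At a crossing $|P|=\rho$, and therefore
$$\re\,(2k+P'/P)=2k+\rho^{-2}(\theta^2+\gamma\cos^2\theta)>0.$$
So the root is simple, and $\rho\,dw/d\rho=(2k+P'/P)^{-1}$ has positive real part. This proves (i).

At $\rho=0$ there is no root with $\re w\geq0$. Indeed, $\re\chi(w)=0$ would force $\re w=0$ and $e^{-2w}=-1$, and then $\chi(w)=w\neq0$. For $\rho\geq0$, roots with $\re w\geq0$ satisfy $|w|\leq\gamma+\rho$. By Rouch\'e's theorem, the number $E(\rho)$ of roots with $\re w>0$ can therefore change only at crossings. If a crossing occurs at $\rho_*$, then (i) gives $E(\rho)=E(\rho_*)$ for $\rho$ slightly below $\rho_*$, and $E(\rho)>E(\rho_*)$ slightly above. Since $E=0$ near $\rho=0$, this proves (ii).
\end{proof}

\section{Control-induced Hopf points}\label{sec:3}

In this section we locate the nontrivial crossings with $\rho\leq\pi/2$. Write
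\begin{equation}\label{eq:coord}
\theta=(m+\tfrac12)\pi-\psi,\qquad m\in\mathbb N_0,\quad -\tfrac\pi2<\psi\leq\tfrac\pi2,\qquad u:=n\psi-m\pi.
\end{equation}
Then $e^{-2i\theta}=-e^{2i\psi}$ and $(-1)^ke^{-in\theta}=-ie^{iu}$. For both parities of $k$, the equation $\chi(i\theta)=0$ therefore reads
\begin{equation}\label{eq:cross}
\theta=\gamma\,e^{i\psi}\sin\psi+\rho\,e^{iu}.
\end{equation}

\begin{lem}\label{lem:gap}
Let $k\geq1$ and $\gamma>0$. Every nontrivial crossing with $\rho\leq\pi/2$ satisfies $\psi>0$, $\gamma\sin^2\psi\leq\pi/2$, and one of the alternatives
\begin{alignat}{2}
n\psi&<m\pi &\qquad\text{and}\qquad \gamma&>2k+2m-1;\label{eq:A}\\
n\psi&>(m+1)\pi &\qquad\text{and}\qquad 2k\psi&\geq\gamma\bigl(\sin\psi\cos\psi+\tfrac2\pi\sin^2\psi\bigr).\label{eq:B}
\end{alignat}
\end{lem}

\begin{proof}
If $\psi\leq0$, the real part of \eqref{eq:cross} gives $\pi/2\leq\theta\leq\rho$, and the crossing is trivial. So $\psi>0$. The imaginary part is $\gamma\sin^2\psi=-\rho\sin u$. Hence $\sin u<0$, so that $u<0$ or $u>\pi$, and
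\begin{equation}\label{eq:im}
\tfrac2\pi\gamma\sin^2\psi\leq|\sin u|\leq\min\{1,|u|,|u-\pi|\}.
\end{equation}
By \eqref{eq:coord} we have $\theta=2k\psi+\frac\pi2-u$. The real part of \eqref{eq:cross} thus becomes
\begin{equation}\label{eq:re}
2k\psi-\gamma\sin\psi\cos\psi=u-\tfrac\pi2+\rho\cos u\ \in\ [u-\pi,\,u].
\end{equation}
If $u>\pi$, then \eqref{eq:im} and the lower bound in \eqref{eq:re} give \eqref{eq:B}.

If $u<0$, then \eqref{eq:im} and the upper bound in \eqref{eq:re} give
$$2k\psi\leq\gamma\sin\psi\,\bigl(\cos\psi-\tfrac2\pi\sin\psi\bigr).$$
The last factor must be positive. Hence $\psi<\pi/2$, and $\sin\psi\leq\psi$ yields $\gamma\geq2k+\frac2\pi\gamma\sin\psi$. The triangle inequality in \eqref{eq:cross} shows $\gamma\sin\psi\geq\theta-\rho>(m-\frac12)\pi$. This proves \eqref{eq:A} and the lemma.
\end{proof}

\begin{cor}\label{cor:windows}
Let $k$ be large and $|\gamma-2k|\leq3$. Then every nontrivial crossing with $\rho\leq\pi/2$ lies in one of the two windows
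\begin{equation}\label{eq:windows}
m=0,\quad \pi<n\psi<2\pi;\qquad\qquad m=1,\quad 0<n\psi<\pi.
\end{equation}
\end{cor}

\begin{proof}
Alternative \eqref{eq:A} requires $m\geq1$ and $2m-1<3$. This is the second window.

Consider alternative \eqref{eq:B}. The bound $\gamma\sin^2\psi\leq\pi/2$ gives $\psi=\mathcal O(k^{-1/2})$, uniformly. For large $k$, therefore,
$$\sin\psi\cos\psi+\tfrac2\pi\sin^2\psi=\psi+\tfrac2\pi\psi^2+\mathcal O(\psi^3)\geq\psi+\tfrac12\psi^2.$$
Thus $2k\geq(2k-3)(1+\psi/2)$, that is, $n\psi\leq6n/(2k-3)$. This is less than $2\pi$ for large $k$. Since $n\psi>(m+1)\pi$, we are in the first window.
\end{proof}

\section{Expansions for large $k$}\label{sec:4}

In the two windows we can solve explicitly for $\rho$ and $\gamma$. The next lemma holds for all $\gamma>0$, so it will also supply the instability outside $\mathcal P_k$.

\begin{lem}\label{lem:ends}
Let $k$ be large. For every $\gamma>0$, each window \eqref{eq:windows} contains exactly one crossing. Denote its value of $\rho$ by $\rho_m(\gamma)$, $m=0,1$. There are numbers
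\begin{equation}\label{eq:gammas}
\gamma_0=2k-2+\mathcal O(1/k),\qquad \gamma_1=2k+2+\mathcal O(1/k)
\end{equation}
such that
\begin{equation}\label{eq:signs}
\sign\bigl(\rho_0(\gamma)-\tfrac\pi2\bigr)=\sign(\gamma-\gamma_0),\qquad
\sign\bigl(\rho_1(\gamma)-\tfrac\pi2\bigr)=\sign(\gamma_1-\gamma).
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=2k\psi$. Multiplying \eqref{eq:cross} by $e^{-i\psi}$ and separating real and imaginary parts, we obtain
\begin{equation}\label{eq:rot}
\gamma\sin\psi=\theta\cos\psi-(-1)^m\rho\cos\xi,\qquad \theta\sin\psi=-(-1)^m\rho\sin\xi.
\end{equation}
In the windows, $\rho>0$ thus amounts to $(-1)^m\sin\xi<0$. Equivalently $\xi\in J_m$, where
$$J_0=(\pi,\,2\pi-2\pi/n),\qquad J_1=(0,\,\pi-\pi/n).$$
On $J_m$, system \eqref{eq:rot} is equivalent to
\begin{equation}\label{eq:param}
\rho=\theta\sin\psi/|\sin\xi|,\qquad \gamma=\theta\,(\cot\psi+\cot\xi).
\end{equation}
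Both factors of $\gamma$ decrease strictly in $\xi$. The first is bounded below by a positive constant. The second runs from $+\infty$ to $0$, because $\xi+\psi\in\pi\mathbb Z$ at the right endpoint of $J_m$. So $\xi\mapsto\gamma$ is a decreasing bijection $J_m\to(0,\infty)$. This proves existence and uniqueness of the crossings.

On $J_m$, the difference $\rho-\pi/2$ has the sign of
$$F_m(\xi):=(-1)^m\sin\xi+\Bigl(2m+1-\frac{\xi}{k\pi}\Bigr)\sin\frac{\xi}{2k}.$$
The second term is $\mathcal O(1/k)$ in $C^1([-1,7])$. Hence $F_m$ has exactly three zeros in $[-1,7]$. They are simple and lie within $\mathcal O(1/k)$ of $0,\pi,2\pi$. The first is $\xi=0$. Expanding $F_m$ at $\pi$, we find that the second is
\begin{equation}\label{eq:xi}
\xi_m=\pi\Bigl(1+(-1)^m\,\frac{2m+1}{2k}\Bigr)+\mathcal O(k^{-2})\ \in\ J_m.
\end{equation}
The third lies beyond $J_0$: at the right endpoint of $J_0$, \eqref{eq:param} gives $\rho=\theta<\pi/2$, so $F_0$ is still negative there. Thus $\xi_m$ is the only zero of $F_m$ in $J_m$. At this zero $F_0$ decreases and $F_1$ increases. Define $\gamma_m$ as the value of $\gamma$ at $\xi_m$. Then \eqref{eq:signs} follows.

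Finally, at $\xi=\xi_m$ we have $\rho=\pi/2$, $\psi=\xi_m/(2k)$, and $\cos\xi=-1+\mathcal O(k^{-2})$. For both $m=0$ and $m=1$, the first equation in \eqref{eq:rot} gives
$$\gamma_m\sin\psi=\theta+(-1)^m\tfrac\pi2+\mathcal O(k^{-2})=\pi-\psi+\mathcal O(k^{-2}).$$
Dividing by $\sin\psi$ and inserting \eqref{eq:xi}, we obtain
$$\gamma_m=2k\pi/\xi_m-1+\mathcal O(1/k)=2k-(-1)^m(2m+1)-1+\mathcal O(1/k).$$
This proves \eqref{eq:gammas} and the lemma.
\end{proof}

\section{Proof of theorem 1.1}\label{sec:5}

To pass from eigenvalues to periodic orbits we use the standard Hopf theorem with exchange of stability; see \cite[chapter X]{DGVW95} and \cite{HKW81}. It concerns a $C^3$ family of retarded equations with equilibrium $0$ and real parameter $\rho$. Suppose that, at $\rho=\rho_*$, the spectrum in the closed right half plane is one simple pair $\pm i\omega\neq0$, which crosses transversely to the right as $\rho$ increases. Then the small periodic orbits with period near $2\pi/\omega$ and parameter near $\rho_*$ form a single branch. If their amplitude $a$ satisfies $\rho=\rho_*+ca^2+o(a^2)$ with $c>0$, then they are linearly asymptotically stable for small $a$.

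\begin{lem}\label{lem:orbits}
Let $k\geq1$.

(i) If $\chi$ has a root with $\re w>0$ at $\rho=\pi/2$, then branch $k$ is unstable.

(ii) If $\gamma>0$ and there is no nontrivial crossing with $\rho\leq\pi/2$, then branch $k$ is stable.
\end{lem}

\begin{proof}
As $a\to0$, the monodromy operators converge in norm to the time-$p_k$ map of the linearization at $x=0$, $\lambda=\lambda_k$. In case (i) this map has the isolated eigenvalue $e^{nwp_k}$, of finite multiplicity, outside the unit circle. Such an eigenvalue persists under small perturbations, which proves (i).

In case (ii), lemma~\ref{lem:oneway} shows that $\pm i\pi/2$ are the only roots with $\re w\geq0$ at $\rho=\pi/2$. It also shows that they are simple and cross transversely to the right. By uniqueness, the resulting Hopf branch of \eqref{eq:control} is branch $k$. The first Fourier coefficient of \eqref{eq:free} along \eqref{eq:KY} gives
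$$\lambda_k\,a=\lambda\bigl(a+\tfrac18f'''(0)a^3+o(a^3)\bigr).$$
Hence $\rho=\frac\pi2+ca^2+o(a^2)$ with $c=-\frac{\pi}{16}f'''(0)>0$, and the Hopf theorem proves (ii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $k$ be so large that corollary~\ref{cor:windows} and lemma~\ref{lem:ends} apply and $2k-3<\gamma_0<\gamma_1<2k+3$. We distinguish three cases.

If $\gamma<0$, the branch is unstable by lemmata~\ref{lem:positive} and \ref{lem:orbits}(i).

If $0<\gamma<\gamma_0$ or $\gamma>\gamma_1$, then \eqref{eq:signs} provides a crossing with $\rho<\pi/2$. The branch is unstable by lemmata~\ref{lem:oneway}(ii) and \ref{lem:orbits}(i).

If $\gamma_0<\gamma<\gamma_1$, then \eqref{eq:signs} shows that neither window contains a crossing with $\rho\leq\pi/2$. By corollary~\ref{cor:windows}, there is no nontrivial crossing with $\rho\leq\pi/2$ at all. The branch is stable by lemma~\ref{lem:orbits}(ii).

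Since $b=-2/(n\gamma)$ increases with $\gamma>0$, the endpoints are $\underline b_k=-2/(n\gamma_0)$ and $\overline b_k=-2/(n\gamma_1)$. By \eqref{eq:gammas} we have $\gamma_0=n-3+\mathcal O(1/n)$ and $\gamma_1=n+1+\mathcal O(1/n)$. Therefore
$$\underline b_k=-2n^{-2}-6n^{-3}+\mathcal O(n^{-4}),\qquad \overline b_k=-2n^{-2}+2n^{-3}+\mathcal O(n^{-4}).$$
With $1/n=\pi\varepsilon/2$ this is \eqref{eq:main}, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:all}]
The given $b$ corresponds to $\gamma=2k$. By lemma~\ref{lem:orbits}(ii), it suffices to exclude both alternatives of lemma~\ref{lem:gap}. Alternative \eqref{eq:A} is impossible, because it requires $m\geq1$. In alternative \eqref{eq:B} we have $\sin^2\psi\leq\pi/(4k)$ and
$$h(\psi):=\sin\psi\cos\psi+\tfrac2\pi\sin^2\psi-\psi\leq0.$$
The derivative $h'=2\sin\psi\,(\frac2\pi\cos\psi-\sin\psi)$ changes sign once on $(0,\pi/2)$, from positive to negative. Moreover $h(0)=0$ and $h(\pi/4)=\frac12+\frac1\pi-\frac\pi4>0$. Hence $\psi>\pi/4$, which forces $k=1$. Then $3\psi>(m+1)\pi$ gives $m=0$, and \eqref{eq:cross} implies $\theta\sin\psi+\rho\sin2\psi=0$. This requires $\psi=\pi/2$, contrary to $\sin^2\psi\leq\pi/4$.
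\end{proof}

\begin{thebibliography}{FFGHS07}

\bibitem[BC63]{BC63}
R.~Bellman and K.~L.~Cooke. \emph{Differential-Difference Equations}. Academic Press, New York, 1963.

\bibitem[DGVW95]{DGVW95}
O.~Diekmann, S.~A.~van Gils, S.~M.~Verduyn Lunel, and H.-O.~Walther. \emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}. Springer, New York, 1995.

\bibitem[FFGHS07]{FFGHS07}
B.~Fiedler, V.~Flunkert, M.~Georgi, P.~H\"ovel, and E.~Sch\"oll. Refuting the odd-number limitation of time-delayed feedback control. \emph{Phys. Rev. Lett.} \textbf{98} (2007), 114101.

\bibitem[FO16]{FO16}
B.~Fiedler and S.~M.~Oliva. Delayed feedback control of a delay equation at Hopf bifurcation. \emph{J. Dynam. Differential Equations} \textbf{28} (2016), 1357--1391.

\bibitem[FS17]{FS17}
B.~Fiedler and I.~Schneider. Stabilized rapid oscillations in a delay equation: Feedback control by a small resonant delay. arXiv:1708.08101 (2017).

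\bibitem[HKW81]{HKW81}
B.~D.~Hassard, N.~D.~Kazarinoff, and Y.-H.~Wan. \emph{Theory and Applications of Hopf Bifurcation}. Cambridge University Press, 1981.

\bibitem[KY74]{KY74}
J.~L.~Kaplan and J.~A.~Yorke. Ordinary differential equations which yield periodic solutions of differential delay equations. \emph{J. Math. Anal. Appl.} \textbf{48} (1974), 317--324.

\bibitem[Le80]{Le80}
B.~Ja.~Levin. \emph{Distribution of Zeros of Entire Functions}. Revised edition, Amer. Math. Soc., Providence, 1980.

\bibitem[NU98]{NU98}
H.~Nakajima and Y.~Ueda. Half-period delayed feedback control for dynamical systems with symmetries. \emph{Phys. Rev. E} \textbf{58} (1998), 1757--1763.

\bibitem[Ny32]{Ny32}
H.~Nyquist. Regeneration theory. \emph{Bell System Tech. J.} \textbf{11} (1932), 126--147.

\bibitem[Py92]{Py92}
K.~Pyragas. Continuous control of chaos by self-controlling feedback. \emph{Phys. Lett. A} \textbf{170} (1992), 421--428.

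\bibitem[VW17]{VW17}
S.~M.~Verduyn Lunel and B.~A.~J.~de Wolff. Control by time delayed feedback near a Hopf bifurcation point. \emph{Electron. J. Qual. Theory Differ. Equ.} (2017), no.~91, 1--23.

\end{thebibliography}

\end{document}
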